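\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[The $K$-theory of smooth toric DM stacks]
{An elementary calculation of the $K$-theory of smooth toric DM stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the Borisov-Horja presentation of the
Grothendieck ring of a smooth toric Deligne-Mumford stack.
Apart from the correspondence between sheaves and graded modules,
it relies only on Hilbert's basis theorem and the snake lemma.
\end{abstract}

\maketitle

\section{Introduction}
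In this paper we give an elementary proof of the theorem of Borisov
and Horja \cite[Theorem 4.10]{BH} that describes the Grothendieck ring
of coherent sheaves on a smooth toric Deligne-Mumford stack
$\PP_{\bf\Sigma}$. The coefficients are integers, and the fan need not
be complete.

We first treat reduced stacks. Such a stack is given by a simplicial
fan $\Sigma$ in a lattice $N$, with nonzero lattice points
$v_1,\ldots,v_n$ chosen on its rays. Each ray determines an invertible
sheaf $\cL_i$, whose class in $K_0(\PP_{\bf\Sigma})$ is denoted by $R_i$.

\smallskip

\noindent
{\bf Theorem \ref{main}} (Borisov-Horja).
The assignment $x_i\mapsto R_i$ defines a ring isomorphism
$\rho:B\to K_0(\PP_{\bf\Sigma})$, where $B$ is obtained from
$\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by imposing the relations
\begin{itemize}
\item
$\prod_{i=1}^n x_i^{f(v_i)}=1$ for all $f\in{\rm Hom}(N,\ZZ)$,
\item
$\prod_{i\in I}(1-x_i)=0$ whenever no cone of $\Sigma$ contains
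$\{v_i,i\in I\}$.
\end{itemize}

\smallskip

The proof rests on the fact that two injective maps between the same
two modules have cokernels of the same class. We write a graded module
over $\CC[z_1,\ldots,z_n]$ as the cokernel of an injective map
$t-\zeta$, where $t$ is the last variable and $\zeta$ does not involve
it, and then we erase $\zeta$. The new cokernel breaks into two pieces
that come from modules in $n-1$ variables. By induction, every class is
a sum of twisted classes of coordinate subspaces, and a module that
vanishes on the stack needs only subspaces that miss the stack. So a
single induction supplies both the generators and the relations.

Section \ref{sec2} fixes the notation for stacks and sheaves.
Section \ref{sec3} contains the induction just described, and in
Section \ref{sec4} we deduce the theorem. In Section \ref{sec5} we
observe that the same proof covers nonreduced stacks.

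Several proofs of the theorem are known. The one in \cite{BH} builds
finite equivariant free resolutions by homogenization and the syzygy
theorem, and finds the relations by means of ${\rm Tor}$ and associated
primes; see also Remark \ref{gap}. Joshua and Krishna \cite{JK} obtain
the result from a spectral sequence in higher $K$-theory. The simplest
proof that we know of, and the closest to ours, is due to Smith
\cite{Smith}. He first assumes that the homogeneous coordinate ring has
only constants in degree zero, and computes its Grothendieck group from
the syzygy theorem, a graded Nakayama lemma and Hilbert series. He then
applies the localization sequence and d\'evissage, and finally removes
the assumption by changing the presentation of the stack. The first and
the last of these steps can be replaced by a reference to equivariant
homotopy invariance \cite{Thomason}, a theorem that already contains
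the generation by line bundles. Our argument needs no syzygy theorem,
homotopy invariance, Hilbert series or d\'evissage, and it treats all
gradings at once. The part of localization that it needs is proved in
one paragraph.

We keep from \cite{BH} the plan of proving surjectivity and then
constructing a left inverse, and the language of graded modules is that
of \cite{Smith}. The map $t-\zeta$ comes from the characteristic
sequence of an endomorphism \cite[Chapter XII]{Bass}. Its truncation is
a form of Higman's linearization trick, and Swan \cite{Swan} uses a
closely related truncation to study the $K$-theory of polynomial
extensions. Proposition \ref{decomp} is a $K$-theoretic counterpart of
a Gr\"obner degeneration \cite[Chapter 8]{MS} followed by a Stanley
decomposition \cite{MacS}, although it uses neither. The proof of Lemma
\ref{kappa} and the passage from $\CC^n$ to an open subset follow
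classical arguments, see \cite{BS} and \cite{Bass}. What we add is the
observation that the truncated sequence, together with a record of the
monomials that annihilate the module, does the rest of the work.

\section{Review of toric DM stacks and their sheaves}\label{sec2}
In this section we recall the construction of \cite{BCS} in the reduced
case and express it in terms of gradings.

Let $N$ be a free abelian group of finite rank. A \emph{stacky fan}
${\bf\Sigma}$ consists of a simplicial fan $\Sigma$ in $N$ and nonzero
lattice points $v_1,\ldots,v_n$, one on each ray, which span a subgroup
of finite index. We call $I\subseteq\{1,\ldots,n\}$ a \emph{face} if
some cone of $\Sigma$ contains $\{v_i,i\in I\}$. Subsets of faces are
faces. Put
$$
\Gamma=\ZZ^n/\{(f(v_1),\ldots,f(v_n)),\ f\in{\rm Hom}(N,\ZZ)\}
$$
and let $\chi_1,\ldots,\chi_n\in\Gamma$ be the images of the standard
basis. The group $G={\rm Hom}(\Gamma,\CC^*)$ acts on $\CC^n$ through
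the characters $\chi_i$. It preserves the dense open set $Z$ of points
$(z_1,\ldots,z_n)$ for which $\{i,\ z_i=0\}$ is a face, and
$\PP_{\bf\Sigma}$ is the quotient stack $[Z/G]$.

Let $\Lambda$ be the integral group ring of $\Gamma$. We denote its
basis by $x^\chi$ and write $x_i=x^{\chi_i}$. Thus $\Lambda$ is the
Laurent polynomial ring modulo the first set of relations of the
theorem. Since the $x_i$ are units,
\begin{equation}\label{defB}
B=\Lambda/\langle q_I,\ I\text{ is not a face}\rangle,
\quad\text{where}\quad q_I=\prod_{i\in I}(1-x_i^{-1}).
\end{equation}

We grade $A=\CC[z_1,\ldots,z_n]$ by $\Gamma$, with $\deg z_i=\chi_i$.
The shifts of a graded module $M$ are given by
$M(\chi)_\psi=M_{\chi+\psi}$. Coherent sheaves on $\PP_{\bf\Sigma}$ are
the same as $G$-linearized coherent sheaves on $Z$, see
\cite[Example 7.21]{Vistoli}. Since $G$ is diagonalizable,
$G$-linearized quasi-coherent sheaves on $\CC^n$ are the same as graded
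$A$-modules. We write $\widetilde M$ for the \emph{restriction to $Z$}
of the sheaf associated to $M$. The functor $M\mapsto\widetilde M$ is
exact. If $\cF$ is a $G$-linearized coherent sheaf on $Z$, then its
direct image on $\CC^n$ is quasi-coherent and $G$-linearized, and it
restricts back to $\cF$. In other words, $H=H^0(Z,\cF)$ is a graded
$A$-module and $\widetilde H=\cF$, naturally in $\cF$.

\begin{definition}
A \emph{model} of $\cF$ is a finitely generated graded submodule
$M\subseteq H^0(Z,\cF)$ for which the inclusion
$\widetilde M\subseteq\cF$ is an equality.
\end{definition}

Models exist. Indeed, $\cF=\widetilde H$ is generated by homogeneous
global sections, and finitely many of them suffice because $\cF$ is
coherent and $Z$ is Noetherian.

The Grothendieck group of coherent sheaves $K_0(\PP_{\bf\Sigma})$ is a
ring under the derived tensor product. We will only multiply by classes
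of invertible sheaves, for which this is the ordinary tensor product.
Finally, $\cL_i=\widetilde{A(\chi_i)}$, so that $z_i$ is an invariant
section of $\cL_i$, and $R_i=[\cL_i]$.

\section{$K$-theory of graded modules}\label{sec3}
In this section we express the class of a graded module through the
classes of coordinate subspaces. The fan plays no role, and
$\chi_1,\ldots,\chi_n$ may be arbitrary elements of an abelian group
$\Gamma$.

Let $K(A)$ be the Grothendieck group of the category of finitely
generated graded $A$-modules and degree-preserving maps. It is a
$\Lambda$-module via $x^\chi[M]=[M(\chi)]$. For
$I\subseteq\{1,\ldots,n\}$ put
$$
A_I=A/\langle z_i,\ i\in I\rangle,\qquad w_I=\prod_{i\notin I}z_i.
$$
For $j\notin I$ the map $z_j:A_I(-\chi_j)\to A_I$ is injective with
cokernel $A_{I\cup\{j\}}$. Therefore,
\begin{equation}\label{subspace}
[A_I]=q_I[A].
\end{equation}

Suppose that $n>0$ and let $A'=\CC[z_1,\ldots,z_{n-1}]$. A graded
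$A'$-module $W$ gives rise to two graded $A$-modules. The first one,
$W^\circ$, is $W$ with $z_n$ acting by zero. The second one, $W[t]$,
consists of the polynomials with coefficients in $W$ in a variable $t$
of degree $\chi_n$, with $z_n$ acting by $t$. Both constructions are
exact and preserve finite generation, so they give $\Lambda$-linear
maps $K(A')\to K(A)$.

\begin{lemma}\label{key}
Let $M$ be a graded $A$-module with a finite set of homogeneous
generators. Let $U_0$ be their $A'$-span and put
$$
U_k=U_0+z_nU_0+\cdots+z_n^kU_0\subseteq M.
$$
Then for all sufficiently large $k$ the following holds in $K(A)$:
$$
[M]=[U_{k-1}^\circ]+\big[(U_k/U_{k-1})[t]\big].
$$
\end{lemma}

\begin{proof}
Let $\zeta$ be the operator on $M[t]$ that multiplies each coefficient
by $z_n$ in $M$. Set $U_{-1}=0$ and consider, for $k\geq0$, the two
maps of finitely generated graded $A$-modules
$$
t-\zeta,\ \ t\ :\ U_{k-1}[t](-\chi_n)\to U_k[t].
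$$
Both preserve the leading coefficient of a polynomial, so both are
injective. Hence their cokernels, which we call $P_k$ and $Q_k$
respectively, have the same class. The module $Q_k$ contains
$U_{k-1}[t]/tU_{k-1}[t]=U_{k-1}^\circ$, with quotient
$(U_k/U_{k-1})[t]$. So it suffices to show that $P_k\cong M$ for
large $k$.

The natural maps $P_{k-1}\to P_k$ are surjective, because
$U_k=U_{k-1}+\zeta U_{k-1}$ and $\zeta u=tu$ in $P_k$ for
$u\in U_{k-1}$. Since $P_0$ is Noetherian, the kernels of the
surjections $P_0\to P_k$ stabilize. Hence $P_k$ is isomorphic to the
direct limit of this system for large $k$. As $M=\bigcup_kU_k$, the
limit is $M[t]/(t-\zeta)M[t]$. In this quotient $t^jm=\zeta^jm$, so the
map $t^jm\mapsto z_n^jm$ identifies it with $M$.
\end{proof}

\begin{remark}
For the hyperbola $M=\CC[z_1,z_2]/\langle z_1z_2-1\rangle$, with
$\chi_1+\chi_2=0$ and the generator $1$, one can take $k=1$. The two
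maps are then given by $z_1t-1$ and $z_1t$, so the lemma replaces the
hyperbola by the two coordinate axes.
\end{remark}

\begin{proposition}\label{decomp}
The class of a finitely generated graded $A$-module $M$ can be written
as
$$
[M]=\sum_{I\subseteq\{1,\ldots,n\}}c_I[A_I],\qquad c_I\in\Lambda,
$$
in such a way that $c_I=0$ whenever a power of $w_I$ annihilates $M$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $M$ is a finite direct sum of
shifts of $A_\emptyset=\CC$, and $w_\emptyset=1$ annihilates $M$ only
if $M=0$.

Let $n>0$. Choose $k$ so large that Lemma \ref{key} applies and that
$w_I^kM=0$ for every $I$ such that some power of $w_I$ annihilates $M$.
For $I\subseteq\{1,\ldots,n-1\}$ let $A'_I$ and $w'_I$ be the analogs
of $A_I$ and $w_I$ for the ring $A'$. The induction hypothesis provides
expressions $[U_{k-1}]=\sum a_I[A'_I]$ and
$[U_k/U_{k-1}]=\sum b_I[A'_I]$, and Lemma \ref{key} turns them into
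$$
[M]=\sum_{I\subseteq\{1,\ldots,n-1\}}
\big(a_I[A_{I\cup\{n\}}]+b_I[A_I]\big).
$$
If a power of $w_{I\cup\{n\}}=w'_I$ annihilates $M$, then it
annihilates $U_{k-1}\subseteq M$, so $a_I=0$. If a power of
$w_I=w'_Iz_n$ annihilates $M$, then $(w'_I)^k$ annihilates $z_n^kU_0$.
The latter maps onto $U_k/U_{k-1}$, so $b_I=0$.
\end{proof}

\begin{lemma}\label{kappa}
There is a $\Lambda$-linear map $\kappa:K(A)\to\Lambda$ with
$\kappa([A])=1$.
\end{lemma}

\begin{proof}
For $n=0$ take $\kappa([M])=\sum_\chi(\dim M_\chi)\,x^{-\chi}$. For
$n>0$ the kernel and the cokernel of $z_n:M(-\chi_n)\to M$ are
annihilated by $z_n$, so they are finitely generated over $A'$. By the
snake lemma, $[M]\mapsto[{\rm Coker}\,z_n]-[{\rm Ker}\,z_n]$ is a
well-defined map $K(A)\to K(A')$. It is $\Lambda$-linear and sends
$[A]$ to $[A']$, so we conclude by induction.
\end{proof}

\section{$K$-theory in the reduced case}\label{sec4}
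We now return to the stack $\PP_{\bf\Sigma}$. We first check the
relations and the generation, and then construct an inverse map.

\begin{proposition}\label{surj}
There is a ring homomorphism $\rho:B\to K_0(\PP_{\bf\Sigma})$ with
$\rho(x_i)=R_i$, and it is surjective.
\end{proposition}

\begin{proof}
Consider the maps
$$
\Lambda\to K(A)\to K_0(\PP_{\bf\Sigma}),\qquad
c\mapsto c[A],\qquad [M]\mapsto[\widetilde M].
$$
The first one is surjective by Proposition \ref{decomp} and
\eqref{subspace}, and the second one is surjective because models
exist. The composition sends $x^\chi$ to the class of the invertible
sheaf $\widetilde{A(\chi)}$. It is a ring homomorphism, since
$A(\chi)\otimes_AA(\psi)=A(\chi+\psi)$. By \eqref{subspace}, it sends
$q_I$ to $[\widetilde{A_I}]$. If $I$ is not a face, then the subspace
$\{z_i=0,\ i\in I\}$ is disjoint from $Z$, so $\widetilde{A_I}=0$.
In view of \eqref{defB}, the composition factors through $B$.
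\end{proof}

\begin{theorem}\label{main}
The assignment $x_i\mapsto R_i$ defines a ring isomorphism
$\rho:B\to K_0(\PP_{\bf\Sigma})$, where $B$ is obtained from
$\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by imposing the relations
\begin{itemize}
\item
$\prod_{i=1}^n x_i^{f(v_i)}=1$ for all $f\in{\rm Hom}(N,\ZZ)$,
\item
$\prod_{i\in I}(1-x_i)=0$ whenever no cone of $\Sigma$ contains
$\{v_i,i\in I\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{surj}, we only need a left inverse of $\rho$. For a
finitely generated graded module $M$, let $\bar\kappa(M)$ be the image
of $\kappa([M])$ in $B$. We claim that
\begin{equation}\label{vanish}
\widetilde M=0\quad\text{implies}\quad\bar\kappa(M)=0.
\end{equation}
Indeed, if $I$ is a face, then the open set $\{w_I\neq0\}$ lies in $Z$.
So $M[w_I^{-1}]=0$, and a power of $w_I$ annihilates $M$. Proposition
\ref{decomp} and \eqref{subspace} now give $\kappa([M])=\sum c_Iq_I$
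with $c_I=0$ for all faces $I$, and this is zero in $B$.

For a coherent sheaf $\cF$ on $\PP_{\bf\Sigma}$ put
$\rho_1(\cF)=\bar\kappa(M)$, where $M$ is a model of $\cF$. If $M'$ is
another model, then so is $M+M'$, and \eqref{vanish} applies to its
quotients by $M$ and by $M'$. Hence
$\bar\kappa(M)=\bar\kappa(M+M')=\bar\kappa(M')$, and $\rho_1$ is well
defined. Given an exact sequence $0\to\cF_1\to\cF_2\to\cF_3\to0$, pick
a model $M_2$ of $\cF_2$, and let $M_1$ and $M_3$ be the kernel and the
image of $M_2\to H^0(Z,\cF_3)$. The exact functor
$M\mapsto\widetilde M$ takes this map to $\cF_2\to\cF_3$, so $M_1$ and
$M_3$ are models of $\cF_1$ and $\cF_3$. Since $[M_2]=[M_1]+[M_3]$, we
see that $\rho_1$ defines a group homomorphism
$K_0(\PP_{\bf\Sigma})\to B$.

Finally, $A(\chi)$ is a model of $\widetilde{A(\chi)}$, because $Z$ is
dense in $\CC^n$. Therefore, $\rho_1(\rho(x^\chi))=x^\chi$ for all
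$\chi\in\Gamma$, and these elements span $B$.
\end{proof}

\begin{remark}\label{gap}
The module $H^0(Z,\cF)$ itself need not be finitely generated, contrary
to Lemma 4.7 of the arXiv version of \cite{BH}. If
$\PP_{\bf\Sigma}=\PP^1$ and $\cF$ is the structure sheaf of the point
$z_2=0$, then $H^0(Z,\cF)=\CC[z_1,z_1^{-1}]$. This is why we work with
models. The same change repairs the argument given there.
\end{remark}

\section{$K$-theory in the nonreduced case}\label{sec5}
In this section we allow $N$ to have torsion. The stack of \cite{BCS}
is still $[Z/G]$, with $Z$ defined as before and
$G={\rm Hom}(\Gamma,\CC^*)$. The finitely generated abelian group
$\Gamma$ and its elements $\chi_1,\ldots,\chi_n$ now come from Gale
duality with torsion, and the $\chi_i$ may fail to generate $\Gamma$.
The description of $K$-theory in \cite[Section 6]{BH} is thus a special
case of the following statement, which can be found in
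\cite[Theorem 2.1]{Smith}.

\begin{theorem}
Let $\Gamma$ be a finitely generated abelian group, and let
$G={\rm Hom}(\Gamma,\CC^*)$ act on $\CC^n$ through
$\chi_1,\ldots,\chi_n\in\Gamma$. Let $\Delta$ be a nonempty collection
of subsets of $\{1,\ldots,n\}$ which is closed under taking subsets,
and let $Z\subseteq\CC^n$ be the set of points with
$\{i,\ z_i=0\}\in\Delta$. Then $x^\chi\mapsto[\widetilde{A(\chi)}]$
defines a ring isomorphism
$$
\ZZ[\Gamma]\Big/\Big\langle\prod_{i\in I}(1-x^{\chi_i}),\
I\notin\Delta\Big\rangle\ \cong\ K_0([Z/G]).
$$
\end{theorem}

\begin{proof}
Call the members of $\Delta$ faces and take \eqref{defB} as the
definition of $B$. Section \ref{sec3} allows arbitrary $\chi_i$. The
only properties of faces used in Section \ref{sec4} are that the empty
set is a face and that subsets of faces are faces. So the proofs of
Proposition \ref{surj} and Theorem \ref{main} apply word for word.
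\end{proof}

\end{document}
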